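\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{The}{Theorem}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FB}{\mathrm{FB}}

\title{Essential divisors on the F-blowups of toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every essential divisor over a normal affine toric threefold appears on its normalized F-blowups of large order. This answers a question of Ch\'avez-Mart\'inez, Duarte and Yasuda in the only dimension in which it remained open for toric varieties. In every higher dimension we construct essential divisors whose centers on all F-blowups have dimension at most two.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Y} Yasuda associated to a variety $X$ of positive characteristic a canonical sequence of modifications $\FB_e(X)$, the {\em F-blowups}, which flatten the iterates of the Frobenius morphism. For toric varieties the construction makes sense in any characteristic. For tame quotient singularities it recovers the $G$-Hilbert scheme (see \cite{Y} and \cite{TY}). An F-blowup is in general singular, but one may expect it to contain the divisors which no resolution can avoid. By analogy with the problem of Nash on arcs \cite{Nash}, Ch\'avez-Mart\'inez, Duarte and Yasuda asked whether all the essential divisors over a normal variety $X$ appear as prime divisors on $\FB_e(X)$ for $e\gg0$ (Problem 1.1 in \cite{CDY}).

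The answer is positive for toric surfaces \cite{Y} and for F-regular surfaces, by the work of Hara \cite{Hara}. It is also positive for tame Gorenstein quotient threefolds, for which the $G$-Hilbert scheme is a resolution (see \cite{Nakamura}, \cite{BKR} and \cite{TY}). For toric varieties the essential divisors were determined by Ishii and Koll\'ar, who showed that they correspond to the Nash components \cite{IK}. The main theorem of \cite{CDY} states that the divisor given by a vector $v$ of a cone $\sigma$ appears whenever $v$ takes the value one at an interior lattice point of the dual cone. Ch\'avez-Mart\'inez, Kaijima and Yasuda have studied the question for terminal and canonical toric threefolds, with emphasis on the $\mathbf Q$-factorial case. They have also found a terminal toric fourfold for which the answer is negative \cite{CKY}. Kaijima has shown that the $G$-Hilbert scheme of a canonical abelian quotient threefold has only conifold singularities \cite{Kaijima}.

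Here we give a positive answer for all normal affine toric threefolds, Theorem \ref{main}. We make no assumption on discrepancies or on $\mathbf Q$-factoriality. We use the definition of essential divisor of Ishii and Koll\'ar, so the result also covers the essential divisors which do not come from the Hilbert basis of $\sigma$.

The proof does not compute the fan of the F-blowup. If a divisor does not appear, duality on a real two dimensional torus provides a periodic chain of lattice points avoiding certain translates of the dual cone, Proposition \ref{chain}. If the divisor is essential, a cross section of the dual cone either contains a lattice point or meets the three sides of a unimodular triangle. This forces the chain to lie in a plane (see Lemma \ref{free}), where it cannot exist.

In the last section we show that the failure discovered in \cite{CKY} becomes worse as the dimension grows. For each $n\geq4$ there are $n$-dimensional $\mathbf Q$-factorial toric singularities with any prescribed number of essential divisors whose centers on all F-blowups have codimension at least $n-2$ (Theorem \ref{higher}).

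\section{Basic definitions on essential divisors and F-blowups}

We work over an algebraically closed field $k$ of any characteristic. By a {\em resolution} of a variety $X$ we mean a proper birational morphism from a smooth variety which is an isomorphism over the smooth locus of $X$. A divisor over $X$ is {\em essential} if, on each resolution, its center is an irreducible component of the preimage of $\mathrm{Sing}(X)$. A divisor over $X$ {\em appears} on a normal modification of $X$ if its center there has codimension one.

Let $M$ and $N$ be dual lattices of rank $n$. We regard the elements of $N_\R$ as linear forms on $M_\R$. Let $\sigma\subset N_\R$ be a strictly convex rational polyhedral cone of dimension $n$, and put
\[
C=\sigma^\vee,\qquad X=\mathrm{Spec}\,k[C\cap M].
\]
The relative interior of a convex set $K$ is written $K^\circ$. A primitive vector $v\in\sigma\cap N$ defines a toric divisor $D_v$ over $X$. We write $w\leq_\sigma v$ if $v-w\in\sigma$. Let $S$ be the union of the sets $\tau^\circ\cap N$, where $\tau$ runs through the singular faces of $\sigma$.

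\begin{The}[\cite{IK}, \S 3]\label{ik}
The essential divisors over $X$ are the divisors $D_v$ such that $v$ is a minimal element of $S$ for the order $\leq_\sigma$. $\Box$
\end{The}

We call these vectors $v$ {\em essential}. A nonzero vector of $\sigma\cap N$ is {\em indecomposable} if it is not the sum of two nonzero vectors of $\sigma\cap N$. The indecomposable vectors form the Hilbert basis, and give the divisors appearing on all toric resolutions \cite{BGS}. An essential vector need not be indecomposable, as the cone of the singularity $xy=zw$ shows.

The {\em blowup} of a coherent sheaf is the universal modification on which its pull-back, modulo torsion, is locally free. For an integer $l\geq1$, the F-blowup $\FB_{(l)}(X)$ is the blowup of the $k[C\cap M]$-module $k[C\cap\frac1lM]$. In characteristic $p$ one has $\FB_{(p^e)}(X)=\FB_e(X)$ (see \cite{Y} and \cite{CDY}, \S 2). We denote the normalization by $\widetilde{\FB}_{(l)}(X)$. The centers of a divisor on $\FB_{(l)}(X)$ and on $\widetilde{\FB}_{(l)}(X)$ have the same dimension.

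\section{The center of a toric divisor on an F-blowup}

Fix a primitive vector $v\in\sigma^\circ\cap N$ and put $\Lambda=M\cap v^\perp$. Two points of $M_\R$ are {\em congruent} if their difference is in $M$. A point $p\in C$ is {\em lowest} if it minimizes $v$ on $C\cap(p+M)$. Let
\[
L(v)\subset\Lambda
\]
be the subgroup generated by the differences of congruent lowest points. The following statement is a form of the method of critical arrows of \cite{CDY}. A formula for the dimension of the center is also given in \cite{CKY}.

\begin{Pro}\label{center}
The dimension of the center of $D_v$ on $\widetilde{\FB}_{(l)}(X)$ is at most the rank of $L(v)$, with equality for all large $l$.
\end{Pro}
{\em Proof.} The module $k[C\cap\frac1lM]$ is the direct sum, over the classes $\xi\in\frac1lM/M$, of the modules spanned by the monomials with exponent in $C\cap\xi$. Each summand is isomorphic to a monomial ideal, and $\FB_{(l)}(X)$ is the blowup of the product of these ideals. Its normalization is defined by the normal fan of the Minkowski sum of the polyhedra $\mathrm{conv}(C\cap\xi)$. The center of $D_v$ has the dimension of the face of this sum on which $v$ is minimal. That face is the sum of the convex hulls of the lowest points of the classes $\xi$. Its dimension is therefore the rank of the group generated by the differences of congruent lowest points in $\frac1lM$. This gives the inequality.

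A point of $C$ is lowest if and only if it lies outside $\bigcup_{m\in M,\,v(m)\geq1}(C+m)$. This union is locally finite, hence closed. Thus, if $p$ and $p'$ are congruent lowest points, so are $p+z$ and $p'+z$ for all small $z\in C$. These points $p+z$ fill a set with nonempty interior, which meets $\frac1lM$ for all large $l$. We apply this to finitely many generators of $L(v)$. $\Box$

\section{Toric threefolds: chains and lattice triangles}\label{tools}

In Sections \ref{tools} to \ref{all} the cone $\sigma$ has dimension three, unless otherwise stated, and $v\in\sigma^\circ\cap N$ is primitive. The set
\[
Q=C\cap\{v=1\}
\]
is a polygon in the affine plane $\{v=1\}$, whose lattice points are those of $M$. We shall often use that $C+C^\circ\subset C^\circ$.

A {\em chain} is a sequence $(m_i)_{i\in\Z}$ in $M$, with $m_{i+1}\neq m_i$, which has the following properties.
\begin{enumerate}
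\item[i.] One has $v(m_i)\geq1$ for all $i$.
\item[ii.] There are an integer $h\geq1$ and a nonzero $\lambda\in\Lambda$, the {\em period}, such that $m_{i+h}=m_i+\lambda$ for all $i$.
\item[iii.] For each $i$ there is a point $p_i\in(C+m_i)\cap(C+m_{i+1})$ such that
\begin{equation}\label{visible}
p_i-m\notin C^\circ\quad\mbox{for all } m\in M \mbox{ with } v(m)\geq0.
\end{equation}
\end{enumerate}
The vectors $m_{i+1}-m_i$ are the {\em steps} of the chain. The translate of a chain by an element of $\Lambda$ is again a chain.

\begin{Pro}\label{chain}
If the rank of $L(v)$ is less than two, then there exists a chain.
\end{Pro}
{\em Proof.} Fix $c\in Q^\circ$. For $m\in M$, $x\in\Lambda_\R$ and $j=0,1$ put
\[
g_m(x)=\min\{t\in\R \mid x+tc\in C+m\},\qquad f_j(x)=\min_{v(m)\geq j}g_m(x).
\]
The functions $g_m$ are continuous and piecewise affine. If $v(m)\geq0$ and $g_m(x)\leq t$, then $x+tc-m$ lies in the compact set $C\cap\{v\leq t\}$. Hence only finitely many $m$ are involved locally in the definition of $f_j$. The functions $f_0\leq f_1$ are therefore continuous, piecewise affine and $\Lambda$-periodic. The point $P(x)=x+f_0(x)c$ lies in no set $C^\circ+m$ with $v(m)\geq0$, by the minimality of $f_0(x)$. Put
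\[
U=\{f_0<f_1\},\qquad Z=\{f_0=f_1\}.
\]

Let $x\in U$, and let $m$ realize the minimum defining $f_0(x)$. Then $m\in\Lambda$. The point $P(x)-m\in C$ is lowest, since $P(x)$ lies in no $C+m'$ with $v(m')\geq1$. So the class $\theta(x)$ of $m$ in $\Lambda/L(v)$ does not depend on the choice of $m$. The map $\theta$ is locally constant on $U$, because the minimum at a point near $x$ is realized only by vectors which realize it at $x$. Moreover $\theta(x+\lambda)=\theta(x)+\lambda$ for $\lambda\in\Lambda$. Consider the torus $T=\Lambda_\R/\Lambda$, for which $H_1(T)=\Lambda$. We have shown that the image of $H_1(U/\Lambda)$ in $H_1(T)$ is contained in $L(v)$.

By the hypothesis, the map $H_1(T)\to H_1(T,U/\Lambda)$ is nonzero with rational coefficients. Since $Z/\Lambda$ is a compact subpolyhedron, Poincar\'e--Lefschetz duality identifies this map with the restriction $H^1(T)\to H^1(Z/\Lambda)$. Hence $Z$ contains a path from a point $x$ to $x+\lambda$, for some nonzero $\lambda\in\Lambda$.

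The closed sets $Z_m=\{g_m=f_0\}$, for $v(m)\geq1$, form a locally finite covering of $Z$. Choose $m_0$ with $x\in Z_{m_0}$, so that $x+\lambda\in Z_{m_0+\lambda}$. As the path is connected, there is a sequence $m_0,\dots,m_h=m_0+\lambda$ with $v(m_i)\geq1$, $m_i\neq m_{i+1}$ and $Z_{m_i}\cap Z_{m_{i+1}}\neq\emptyset$. We take for $p_i$ the image under $P$ of a point of this intersection, and extend the sequence periodically. $\Box$

\medskip

We say that a nonzero vector $m\in M$ is {\em free} if
\[
e+tm\notin C^\circ\quad\mbox{for all } t\in[-1,1] \mbox{ and all } e\in M\mbox{ with } v(e)\leq1.
\]
This condition is unchanged when $m$ is replaced by $-m$. If $m$ is not free, then no nonzero integer multiple of $m$ is free.

\begin{Lem}\label{steps}
Let $(m_i)$ be a chain.
\begin{enumerate}
\item[a.] Every step is free.
\item[b.] If $y\in N$ satisfies $y(\Lambda)=\Z$ and vanishes at some point of $Q^\circ$, then $y$ is nonzero on some step.
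\end{enumerate}
\end{Lem}
{\em Proof.} By convexity, $p_i-x\in C$ for each point $x$ of the segment $[m_i,m_{i+1}]$.

a. Let $m=m_{i+1}-m_i$ and suppose that $e+tm\in C^\circ$, with $v(e)\leq1$ and $0\leq t\leq1$. Then
\[
p_i-(m_i-e)=(p_i-m_i-tm)+(e+tm)\in C^\circ .
\]
This contradicts (\ref{visible}), since $v(m_i-e)\geq0$. For $t\leq0$ we exchange $m_i$ and $m_{i+1}$.

b. Suppose that $y$ vanishes on all steps, and let $q\in Q^\circ$ be a zero of $y$. After a translation by $\Lambda$, the polygonal line through the points $m_i$ lies in $\{y=0,\ v\geq1\}$. A nonzero linear form on the plane $\{y=0\}$ which vanishes at $q$ is nonzero on the period, so it changes sign along this line. Hence some segment $[m_i,m_{i+1}]$ contains a positive multiple $x$ of $q$. Then $p_i=(p_i-x)+x\in C^\circ$, which contradicts (\ref{visible}) for $m=0$. $\Box$

\medskip

A lattice triangle is {\em unimodular} if its vertices form an affine basis of the lattice. The proof of the next lemma uses the classical Euclidean algorithm on cutting sequences (see \cite{Series}).

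\begin{Lem}\label{triangle}
Let $K\subset\R^2$ be a compact convex set with nonempty interior, disjoint from $\Z^2$. Suppose that $u(K)$ contains an integer for every primitive integral linear form $u$. Then $K$ meets the three sides of some unimodular triangle.
\end{Lem}
{\em Proof.} Suppose the contrary. Let $\nu(u)\geq1$ be the number of integers in $u(K)$. Since $K$ contains a disc, only finitely many $u$ have $\nu(u)$ below a given bound. We call {\em $u$-lines} the lines $u=j$, for $j\in\Z$.

Let $(u,u')$ be a basis of the dual lattice. The $u$-lines, $u'$-lines and $(u-u')$-lines divide the plane into unimodular triangles. The intersection of $K$ with one of these lines is empty or lies in the relative interior of a single side. Consider the graph whose vertices are the triangles meeting $K$ and whose edges are the sides meeting $K$. It is connected. Removing an edge disconnects it, by separating the triangles in the two half-planes bounded by the corresponding line. By our assumption no vertex has degree three, so the graph is a path.

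Let $I\subset K$ be a segment joining a point of the first edge of this path to a point of the last. By the separation property, $I$ meets every line of the three families which meets $K$. None of $u,u',u-u'$ is constant on $I$, since otherwise $I$ would lie in the interior of a single side.

Say that $(u,u')$ is {\em positive} if there are $x\in K$ on a $u$-line and $x'\in K$ on a $u'$-line such that $u(x'-x)$ and $u'(x'-x)$ have the same sign. These two numbers are never zero, and their signs do not change when $x$ and $x'$ move in the interiors of their sides. So we may take $x$ and $x'$ on any segment in $K$ which meets all the $u$-lines and $u'$-lines meeting $K$. The basis is positive exactly when $u$ and $u'$ vary in the same direction along such a segment. Changing the sign of $u'$ if necessary, we obtain a positive basis.

Let $(u,u')$ be positive and let $I$ be as above, oriented so that $u$ and $u'$ increase. After possibly exchanging them, $u-u'$ also increases. Then $(u-u',u')$ is a positive basis. The segment $I$ meets the grid defined by this basis at $\nu(u-u')+\nu(u')$ distinct points. Between two consecutive ones it crosses a unit square, from its left or bottom side to its right or top side. In doing so it crosses the diagonal on which the sum $u$ of the two coordinates is an integer. Hence
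\[
\nu(u-u')+\nu(u')\leq\nu(u)+1\leq\nu(u)+\nu(u').
\]
By iteration we obtain an infinite sequence of bases on which $\nu$ is bounded. They are distinct, because the cones which they span increase strictly. This is a contradiction. $\Box$

\begin{Lem}\label{free}
Let $e_1,e_2,e_3$ be the vertices of a unimodular triangle in $\{v=1\}$, and let $y_1,y_2,y_3$ be the dual basis of $N$. For each $i$ let $q_i\in Q$ be a point in the relative interior of the side $y_i=0$.
\begin{enumerate}
\item[a.] If no two of the $q_i$ lie on the same edge of $Q$, then every free vector lies in one of the planes $y_i=0$.
\item[b.] If all the $q_i$ lie in $Q^\circ$, then one of these planes contains all the free vectors.
\end{enumerate}
\end{Lem}
{\em Proof.} Let $C_0$ be the cone spanned by $q_1,q_2,q_3$. In case a, every point of $C_0$ with three nonzero coordinates lies in $C^\circ$. In case b, every nonzero point of $C_0$ lies in $C^\circ$. For $\{i,j,h\}=\{1,2,3\}$ put
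\[
r_{ij}=\frac{y_i(q_h)}{y_j(q_h)}>0,\qquad \phi_i=-y_i+r_{ij}\,y_j+r_{ih}\,y_h .
\]
Then $r_{ij}r_{ji}=1$ and $C_0=\{\phi_1,\phi_2,\phi_3\geq0\}$. The zeros of $\phi_i$ in the octant $O=\{y_1,y_2,y_3\geq0\}$ form the face of $C_0$ spanned by $q_j$ and $q_h$. Let $m\in M$ be nonzero. We make two observations.
\begin{enumerate}
\item[(A)] Suppose that $y_i(m)<0$ and that the other two coordinates of $m$ are nonnegative and not both zero. The point $e_i+tm$ stays in $O$ for $0\leq t\leq1/|y_i(m)|$. The form $\phi_i$ is negative at the start of this segment and positive at its end. Hence $e_i+tm\in C_0\setminus\{0\}$ for some $t$ with $0<t<1/|y_i(m)|\leq1$.
\item[(B)] If $m\in O$ and $\phi_i(m)\geq1$, then $e_i+tm\in C_0\setminus\{0\}$ for $t=1/\phi_i(m)\leq1$.
\end{enumerate}
In both cases, if $m$ has three nonzero coordinates then so does the point $e_i+tm$.

a. Let $m$ be free, with three nonzero coordinates. By (A), applied to $m$ or $-m$, they have the same sign, and we may assume that they are positive. By (B) we have $\phi_i(m)<1$ for all $i$. Since $m\notin C^\circ$ we have $m\notin C_0$, say $\phi_3(m)<0$. Exchanging the indices $1$ and $2$ if necessary, we may assume that $r_{12}\geq1$. The identity
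\[
\phi_1+r_{13}\,\phi_3=(r_{12}+r_{13}r_{32})\,y_2
\]
then gives $\phi_1(m)>r_{12}\,y_2(m)\geq1$, a contradiction.

b. By (A), every free vector $m$ lies in $O$ after a possible change of sign. By part a, its support $\{j\mid y_j(m)\neq0\}$ is a proper subset of $\{1,2,3\}$. If $j$ is in the support and $i$ is not, then (B) gives $r_{ij}\leq\phi_i(m)<1$. As $r_{ij}$ and $r_{ji}$ cannot both be less than one, the supports of any two free vectors are comparable for inclusion. So there is a largest support, and any index outside it has the required property. $\Box$

\section{Essential divisors, the indecomposable case}

\begin{Pro}\label{indec}
If $v$ is indecomposable, then $L(v)$ has rank two.
\end{Pro}
{\em Proof.} Suppose not. By Proposition \ref{chain} there is a chain, and its steps are free by Lemma \ref{steps}. Taking $t=0$ in the definition of a free vector, we see that $Q^\circ$ contains no lattice point. (This first step recovers the criterion of \cite{CDY} in dimension three.)

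Let $u\in N\setminus\Z v$. If $u(Q^\circ)$ contained no integer, we would have $u(Q)\subset[j,j+1]$ for some $j\in\Z$, and
\[
v=(u-jv)+((j+1)v-u)
\]
would be a decomposition of $v$. Thus $Q^\circ$ meets a lattice line of each rational direction. A closed disc in $Q^\circ$ already does so for all but finitely many directions. Adding finitely many points of $Q^\circ$ and taking the convex hull, we obtain a set $K\subset Q^\circ$ to which Lemma \ref{triangle} applies.

Hence $Q^\circ$ meets the three sides of a unimodular triangle, necessarily in their relative interiors. By Lemma \ref{free}.b one of the coordinates $y_i$ vanishes on all steps. We have $y_i(\Lambda)=\Z$, and $y_i$ vanishes at $q_i\in Q^\circ$. This contradicts Lemma \ref{steps}.b. $\Box$

\section{Essential divisors over a toric threefold}\label{all}

We now describe the essential vectors which are decomposable.

\begin{Lem}\label{rays}
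Let $v\in\sigma^\circ$ be essential. If $v=a+b$ with $a,b\in\sigma\cap N$ nonzero, then $a$ and $b$ are primitive generators of rays of $\sigma$, and they are part of a basis of $N$.
\end{Lem}
{\em Proof.} The cone $\sigma$ is singular, since $v\in S$. By minimality, every $w\in\sigma\cap N$ with $w\leq_\sigma v$ and $w\neq v$ lies in a proper regular face. So $a$ and $b$ are sums of primitive generators of rays, which gives an expression $v=a_1+\dots+a_h$.

Suppose that $h\geq3$. Then any two of the $a_i$ lie in a common proper face, while no proper face contains all of them. So they include three pairwise adjacent rays, and $\sigma$ is the simplicial cone spanned by these. The half-open parallelepiped on their generators contains a nonzero lattice point. This point belongs to $S$ and is smaller than $v$, a contradiction. Hence $h=2$.

If $\Z a+\Z b$ were not saturated, there would be a nonzero $w=\alpha a+\beta b\in N$ with $0\leq\alpha,\beta<1$. Then $v-w\in\sigma^\circ$ would contradict the minimality of $v$. $\Box$

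\begin{Pro}\label{dec}
If $v\in\sigma^\circ$ is essential and decomposable, then $L(v)$ has rank two.
\end{Pro}
{\em Proof.} Write $v=a+b$ and choose a basis $(y,a,b)$ of $N$. We use it as a system of coordinates on $M_\R$. By Lemma \ref{rays} the forms $a$ and $b$ define facets of $C$. So $Q$ has two edges
\[
I_0\times\{(0,1)\}\quad\mbox{and}\quad I_1\times\{(1,0)\},
\]
where $I_0$ and $I_1$ are intervals of positive length. By Proposition \ref{chain} it is enough to show that there is no chain. Suppose that $(m_i)$ is one.

Let $z$ be one of the points $p_i-m_i$, $p_i-m_{i+1}$ of $C$. By (\ref{visible}),
\begin{equation}\label{up}
z+e\notin C^\circ\quad\mbox{for all } e\in M \mbox{ with } v(e)=1.
\end{equation}
We claim that {\em the fiber through $z$ of the projection $(a,b):C\to\R^2_{\geq0}$ has length less than one}. Otherwise $z\neq0$, and by symmetry we may assume that $b(z)>0$. The fiber over $(a(z)+1,b(z))$ contains the sum of the given fiber and $I_1$, so it has length greater than one. Its relative interior then contains a point $z+e$, with $e\in M$ and $v(e)=1$. This relative interior lies in $C^\circ$, because $(a(z)+1,b(z))$ is interior to $\R^2_{\geq0}$. This contradicts (\ref{up}) and proves the claim. In particular, no step is a multiple of $(1,0,0)$.

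\smallskip

{\em First case: $I_0$ or $I_1$ has an integer in its interior.} By symmetry, and after subtracting from $y$ a multiple of $b$, we may assume that $0\in I_0^\circ$. Then $e=(0,0,1)$ lies in the relative interior of the facet $a=0$, and (\ref{up}) forces $a(z)=0$ for all the points $z$ above. So $a$ vanishes on all steps. The period is then a nonzero multiple of $(1,0,0)$, and $y$ is nonzero on some step. Let $z,z'$ be the two points attached to this step, with $b(z)\geq b(z')$. The numbers $y(z)$ and $y(z')$ differ by a nonzero integer, and both lie in $b(z)I_0$. This interval is the fiber through $z$, so the claim is contradicted.

\smallskip

{\em Second case: neither has an integer in its interior.} After subtracting from $y$ multiples of $a$ and $b$, we may assume that $I_0,I_1\subset[0,1]$. There are two possibilities.
\begin{enumerate}
\item[(1)] The interval $y(Q)$ is not contained in $[0,1]$. After replacing $y$ by $v-y$ if necessary, $Q^\circ$ meets the line $y=0$.
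\item[(2)] The interval $y(Q)$ is contained in $[0,1]$. Lemma \ref{rays} applies to $v=y+(v-y)$. So $Q$ lies in the square $0\leq y,a\leq1$ and has an edge on each of its four sides.
\end{enumerate}
In both situations we can choose $\alpha,\beta,\gamma\in(0,1)$ and points
\[
q=(\alpha,0,1),\qquad q'=(\beta,1,0),\qquad q''=(0,\gamma,1-\gamma)
\]
of $Q$, with $\alpha\in I_0^\circ$ and $\beta\in I_1^\circ$. No two of these points lie on the same edge of $Q$.

We show that $y$ vanishes on all steps. The planes $y=0$, $a=0$ and $y=b$ cut out a unimodular triangle in $\{v=1\}$. The relative interiors of its sides contain respectively $q''$, $q$, and a point of the open segment $(q,q')\subset Q^\circ$. By Lemmas \ref{steps}.a and \ref{free}.a, every step lies in one of these three planes. Exchanging $a$ and $b$, we see that every step also lies in one of the planes $y=0$, $b=0$ and $y=a$. So a step with $y\neq0$ is a multiple of $(1,0,0)$, which we have excluded, or of $m=(1,1,1)$. Define $t,t'>0$ by
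\[
\frac1t=\frac1\alpha+\frac1\gamma-2,\qquad \frac1{t'}=\frac1\beta+\frac1{1-\gamma}-2 .
\]
Then the points
\[
(0,0,1)+tm=\frac t\alpha\,q+\frac t\gamma\,q'',\qquad
(0,1,0)+t'm=\frac{t'}\beta\,q'+\frac{t'}{1-\gamma}\,q''
\]
lie in $C^\circ$. Since $\frac1\gamma+\frac1{1-\gamma}\geq4$, we have $\frac1t+\frac1{t'}>2$, so $t<1$ or $t'<1$. Thus $m$ is not free, and $y$ vanishes on all steps.

In situation (1) this contradicts Lemma \ref{steps}.b. In situation (2) the same argument applies with the basis $(a,y,v-y)$ in place of $(y,a,b)$, and shows that $a$ also vanishes on all steps. Then $y$, $a$ and $v$ all vanish on the period, which is impossible. $\Box$

\begin{The}\label{main}
Let $X$ be a normal affine toric variety of any dimension, and let $E$ be an essential divisor whose center on $X$ has codimension at most three. Then $E$ appears on $\widetilde{\FB}_{(l)}(X)$ for all large $l$. In particular, this holds for every essential divisor over a normal affine toric threefold.
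\end{The}
{\em Proof.} By Theorem \ref{ik}, which holds also for cones of smaller dimension than $N_\R$, we have $E=D_v$ with $v$ essential. The face $\tau$ such that $v\in\tau^\circ$ is singular and has dimension at most three. The corresponding open subset of $X$ is the product of a torus and the toric variety $X'$ defined by $\tau$ in its linear span. On this open subset, the module defining $\FB_{(l)}$ is a direct sum of copies of the pull-back of the module for $X'$. So the F-blowup there is the product of $\FB_{(l)}(X')$ and the torus. Since $v$ is also essential for $\tau$, we may assume that $X=X'$.

The case $\dim\tau=2$ is known (see \cite{Y}, and \cite{CDY}, \S 1). If $\dim\tau=3$, then $L(v)$ has rank two by Propositions \ref{indec} and \ref{dec}. By Proposition \ref{center} the center of $D_v$ is a surface for all large $l$. $\Box$

\begin{Cor}
If $X$ is a normal affine toric threefold in positive characteristic, then for $e\gg0$ the center of every essential divisor on $\FB_e(X)$ is a prime divisor.
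\end{Cor}
{\em Proof.} There are finitely many essential divisors. We apply Theorem \ref{main} with $l=p^e$. $\Box$

\section{The centers of essential divisors in higher dimension}

The example of \cite{CKY} shows that the bound on the codimension in Theorem \ref{main} is sharp. In this section we prove that the dimension of the center need not grow with the dimension of $X$.

Fix $n\geq4$ and put $d=n-3$, $g=2d+2$ and $r=2g+1$. On $\R^3$ we consider the linear forms
\[
\mu=x_1-x_2+2x_3,\qquad \psi=gx_1+(g+1)x_2-x_3,
\]
\[
v_0=\frac{gx_1+(g+1)x_2+2gx_3}{r}=\frac gr\,\mu+x_2 .
\]
Let $M_0=\{x\in\Z^3\mid\mu(x)\in r\Z\}$. Its dual lattice $N_0$ is generated by $x_1,x_2,x_3$ and $\mu/r$, and contains $v_0$ and $\psi$. Let $\sigma_0$ be the cone spanned by $x_1,x_2,x_3$.

The vector $v_0$ is indecomposable in $\sigma_0\cap N_0$. Indeed, $v_0(1,1,0)=1$, so one summand of any decomposition vanishes at $(1,1,0)\in M_0$. This summand is a multiple of $x_3$, and an integer multiple since it lies in $N_0$. As $2g/r<1$, it is zero.

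We say that $x\in\R^3_{\geq0}$ is {\em efficient} if there is no $x'\in\R^3_{\geq0}\cap(x+M_0)$ with $v_0(x')<v_0(x)$ and $\psi(x')\leq\psi(x)$.

\begin{Lem}\label{gap}
Let $x,x'$ be efficient points with $x-x'\in M_0$, and put $\delta=|v_0(x)-v_0(x')|$. If $\delta>g$, then $\delta$ is not congruent modulo $2g$ to any of $2,4,\dots,g-2$.
\end{Lem}
{\em Proof.} After subtracting their common fractional part we may assume that $x,x'\in\Z^3_{\geq0}$. Subtracting $(2,0,-1)\in M_0$ from a point with $x_1\geq2$ preserves $v_0$ and lowers $\psi$, so it preserves efficiency. Thus we may also assume that $x_1,x'_1\leq1$. On the four vectors
\[
(1,1,0),\qquad(-1,1,1),\qquad(-g,g+1,0),\qquad(1,0,g)
\]
of $M_0$, the form $v_0$ takes the values $1,1,1,g$ and $\psi$ takes the values $r,0,r,0$. So none of them can be subtracted from an efficient point without leaving $\R^3_{\geq0}$. Each of $x,x'$ therefore has one of the forms
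\[
(0,j,0)\ \ (1\leq j\leq g),\qquad(1,0,j)\ \ (0\leq j<g),\qquad(0,0,j)\ \ (j\geq0).
\]
The form $\mu$ is injective on this list, and its values greater than $2g$ are even.

We may assume that $\mu(x)=\mu(x')+hr$ with $h\geq1$. Then $\mu(x)>0$, so $x_2=0$ and $\delta=hg-x'_2$. If $x'_2=0$, then $\delta$ is congruent to $0$ or $g$. Otherwise $1\leq x'_2\leq g$, and $\delta>g$ gives $h\geq2$. Then $\mu(x)=hr-x'_2$ exceeds $2g$ and is even, so $h$ and $x'_2$ have the same parity. If they are odd, then $\delta$ is odd, because $g$ is even. If they are even, then $\delta$ is congruent to $2g-x'_2$, which lies in $[g,2g-2]$. $\Box$

\begin{The}\label{higher}
Let $n\geq4$ and $J\geq1$. There is a $\mathbf Q$-factorial affine toric variety $X$ of dimension $n$ with at least $J$ essential divisors whose centers on $\FB_{(l)}(X)$ have dimension at most two for every $l$.
\end{The}
{\em Proof.} Let $\kappa$ be any of the $J$ integers $2+2gi$, for $1\leq i\leq J$. Fix an integer $B$ such that $B>r(g+1)d\kappa$ for all of them. Put $M=M_0\oplus\Z^d$, with coordinates $(x,s)$, and
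\[
C=\{(x,s)\mid x\in\R^3_{\geq0},\ Bs_j\geq\psi(x)\mbox{ for } j=1,\dots,d\}.
\]
The dual cone $\sigma$ is simplicial. We show that the vector
\[
v=v_0+\kappa(s_1+\dots+s_d)
\]
is essential and that $L(v)$ has rank at most two. The theorem then follows from Proposition \ref{center}.

Let $w=w_0+\sum c_js_j\in N$, with $w_0\in N_0$, and put $c=\sum c_j$. Then $w\in\sigma$ if and only if all the $c_j$ are nonnegative and $w_0+\frac cB\psi\in\sigma_0$. For $0\leq c\leq d\kappa$ the coefficients of $\frac cB\psi$ have absolute value less than $1/r$, while those of $w_0$ lie in $\frac1r\Z$. It follows that $v\in\sigma^\circ$. It also follows that, if $w$ and $v-w$ both lie in $\sigma$, then $w_0$ and $v_0-w_0$ lie in $\sigma_0$. One of the latter is then zero, say $w_0$. Since $\psi\notin\sigma_0$ we get $c=0$ and $w=0$. Thus $v$ is an indecomposable interior vector. Hence $\sigma$ is singular and $v$ is essential.

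Let $(x,s)$ be a lowest point of $C$. Then $x$ is efficient, and in particular $x_1,x_2<r$. We also have $x_3<rd\kappa$. Otherwise we could subtract $(0,0,rd\kappa)$ from $x$ and add one to each $s_j$, which keeps the point in $C$ and changes $v$ by $(1-2g)d\kappa<0$. Therefore
\[
-rd\kappa<\psi(x)<r^2 .
\]
This interval has length less than $B$, since $r<\kappa$.

Now let $(x,s)$ and $(x',s')$ be congruent lowest points, with $\psi(x)\leq\psi(x')$. The number $s_j$ is the least element of its class modulo $\Z$ such that $Bs_j\geq\psi(x)$, and similarly for $s'_j$. Since $0\leq\psi(x')-\psi(x)<B$, we have $s'_j-s_j\in\{0,1\}$. Let $t\leq d$ be the number of indices with $s'_j\neq s_j$. The equality of the values of $v$ at the two points gives
\[
v_0(x)-v_0(x')=t\kappa\equiv2t\pmod{2g}.
\]
If $t\geq1$, then $t\kappa>g$ and $2\leq2t\leq g-2$, contrary to Lemma \ref{gap}. So $s=s'$, and $L(v)$ is contained in $M_0\cap v_0^\perp$, which has rank two. $\Box$

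\medskip

Two questions are left open by these results. We do not know whether the center of an essential divisor on the F-blowups of large order of a toric variety can be a point. Also, de Fernex and Docampo proved in characteristic zero that the exceptional divisors of a relative minimal model are in the image of the Nash map \cite{dFD}. It would be interesting to know whether, for toric varieties of any dimension, these divisors appear on $\widetilde{\FB}_{(l)}(X)$ for large $l$.

\end{document}
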